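# A short proof of the dimension bound in the finite rank Aronszajn–Donoghue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liaw, Treil and Volberg proved that the spectral measure of a rank $d$ perturbation $A+B\alpha B^*$ is mutually singular with a given singular measure for all Hermitian matrices $\alpha$ outside a set of Hausdorff dimension at most $d^2-1$. We give a one-page proof that uses a determinant, compactness of a finite-dimensional sphere, and counting. It also gives a stronger conclusion: the exceptional set lies in countably many real algebraic hypersurfaces of degree at most $d$.

## 1. The result

Let $A$ be a self-adjoint operator, possibly unbounded, on a Hilbert space $\mathcal H$. Let $\mathbf H(d)\cong\mathbb R^{d^2}$ be the space of Hermitian $d\times d$ matrices, and consider
$$A_\alpha=A+B\alpha B^*,\qquad \alpha\in\mathbf H(d).$$
Here $B$ is a linear map from $\mathbb C^d$ to $\mathcal H$. More generally, as in [LTV], we allow *form bounded* perturbations, for which only $(I+|A|)^{-1/2}B$ is required to map into $\mathcal H$. We assume that $\operatorname{Ran}B$ is cyclic for $A$: the vectors $(A-z)^{-1}Bc$, with $z\notin\mathbb R$ and $c\in\mathbb C^d$, span a dense subspace.

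Let $\nu$ be a $\sigma$-finite Borel measure on $\mathbb R$ that is singular with respect to Lebesgue measure. Let $\mu_\alpha$ be a scalar spectral measure of $A_\alpha$ of maximal type. The *exceptional set* is
$$E=\{\alpha\in\mathbf H(d):\ \mu_\alpha\text{ and }\nu\text{ are not mutually singular}\}.$$
It does not depend on the choice of $\mu_\alpha$.

Throughout, a **hypersurface** is the zero set of a nonzero real polynomial of degree at most $d$ on $\mathbf H(d)\cong\mathbb R^{d^2}$.

**Theorem.** *The set $E$ is contained in a countable union of hypersurfaces. In particular, $E$ has $\sigma$-finite $(d^2-1)$-dimensional Hausdorff measure, and*
$$\dim_H E\le d^2-1.$$

### Earlier work

For $d=1$, Aronszajn [A] and Donoghue [D] proved that the singular parts of the measures $\mu_\alpha$ are pairwise mutually singular. For general $d$, Liaw and Treil [LT] proved that $E$ has Lebesgue measure zero. They also proved that $E$ meets every line of positive definite direction in an at most countable set.

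The bound $\dim_H E\le d^2-1$ is the main theorem of Liaw, Treil and Volberg [LTV, Theorem 0.1]. Their proof has three parts.

1. They construct a Borel set containing $E$, using boundary densities of matrix measures.
2. They show that this set is countable on lines of positive definite direction. This uses a two-weight matrix $A_2$ estimate from [LT], orthogonality of the densities, and a measurable selection.
3. They apply the Marstrand–Mattila slicing theorem, together with Davies's theorem on subsets of finite Hausdorff measure.

Recently Liaw, Saksman and Treil [LST, Theorem 1.6] extended the dimension bound to finite-parameter families of trace class perturbations of bounded operators. They also proved that in their setting the exceptional set is itself Borel [LST, Theorem 10.4]. This simplifies the route above by replacing its first part, and gives the simplest earlier proof I know of. That route still needs countability on lines and a slicing theorem.

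### What is new

The proof below uses none of the three parts. It needs no matrix densities, weighted estimates, slicing theorem, or measurability in $\alpha$. Its only inputs from spectral theory and analysis are the three textbook facts of Section 2, all of which [LTV] also uses.

The proof covers the full setting of [LTV], including unbounded $A$ and form bounded perturbations. To my knowledge, the algebraic covering and the $\sigma$-finiteness are new. The proof uses finite rank essentially, and does not give the infinite rank results of [LST].

The individual tools are classical. Step 2 uses the logarithmic derivative of the perturbation determinant. Step 3 is a general position argument, related to the familiar counting of subspaces charged by a measure on projective space (compare Furstenberg [F]). A similar counting lemma for polynomials in one variable was used in perturbation theory by Mallick [M, Lemma 2.1].

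## 2. Three standard facts

For $z\notin\mathbb R$, define the $d\times d$ matrices
$$F_\alpha(z)=B^*(A_\alpha-z)^{-1}B,\qquad F(z)=F_0(z).$$

**(a) The resolvent formula.** The matrix $I+\alpha F(z)$ is invertible, and
$$F_\alpha(z)=F(z)\bigl(I+\alpha F(z)\bigr)^{-1}.$$

**(b) The trace measure.** The measure $\mu_\alpha$ of maximal type can be chosen so that
$$\operatorname{Im}\operatorname{tr}F_\alpha(x+iy)=\int_{\mathbb R}\frac{y\,d\mu_\alpha(s)}{(s-x)^2+y^2},\qquad y>0.$$
For bounded $B$ it is the sum of the spectral measures of the vectors $Be_1,\dots,Be_d$ with respect to $A_\alpha$.

**(c) De la Vallée Poussin's theorem.** As $y\downarrow0$, the integral in (b) tends to $+\infty$ for almost every $x$ with respect to the singular part of $\mu_\alpha$.

These facts can be found in [LT, Sections 2 and 3]. For completeness they are verified in the Appendix, including the form bounded case.

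## 3. Proof of the theorem

Replacing $\nu$ by an equivalent measure, we may assume that $\nu(\mathbb R)<\infty$.

### Step 1. Reduction to blow-up sets

For each $\alpha$, define the Borel set
$$S_\alpha=\Bigl\{x\in\mathbb R:\ \lim_{n\to\infty}\operatorname{Im}\operatorname{tr}F_\alpha(x+i/n)=+\infty\Bigr\}.$$
By (b) and (c), it carries the singular part of $\mu_\alpha$. Since $\nu$ is singular, $\nu(S_\alpha)=0$ implies $\nu\perp\mu_\alpha$. Therefore
$$E\subset\bigcup_{k\ge1}E_k,\qquad\text{where } E_k=\{\alpha:\ \nu(S_\alpha)\ge 1/k\}.$$

### Step 2. For every $x\in\mathbb R$, the set $\{\alpha: x\in S_\alpha\}$ lies in a hypersurface

Put
$$D_z(\alpha)=\det\bigl(I+\alpha F(z)\bigr).$$
This is a polynomial in $\alpha$ of degree at most $d$, with complex coefficients, and it vanishes nowhere on $\mathbf H(d)$. By (a),
$$D_z(\alpha+tI)=\det\bigl(I+tF_\alpha(z)\bigr)\,D_z(\alpha).$$
Write $\partial$ for the derivative in the direction $I\in\mathbf H(d)$. Differentiating at $t=0$ gives
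$$\operatorname{tr}F_\alpha(z)=\frac{\partial D_z(\alpha)}{D_z(\alpha)}.\tag{1}$$

Fix $x$, and let $p_n$ be $D_{x+i/n}$ divided by the Euclidean norm of its coefficient vector. By compactness, a subsequence of $(p_n)$ converges coefficientwise to a nonzero polynomial $p$ of degree at most $d$. If $p(\alpha)\ne0$, then along this subsequence
$$\operatorname{tr}F_\alpha(x+i/n)=\frac{\partial p_n(\alpha)}{p_n(\alpha)}\longrightarrow\frac{\partial p(\alpha)}{p(\alpha)}\in\mathbb C,$$
so $x\notin S_\alpha$. Hence both $\operatorname{Re}p$ and $\operatorname{Im}p$ vanish on $\{\alpha:x\in S_\alpha\}$, and at least one of them is a nonzero polynomial.

### Step 3. Each $E_k$ is covered by finitely many hypersurfaces

Let $v(\alpha)\in\mathbb R^N$, where $N=\binom{d^2+d}{d}$, be the vector of all monomials of degree at most $d$ in the real coordinates of $\alpha$. A set $T\subset\mathbf H(d)$ lies in a hypersurface exactly when $v(T)$ lies in a proper linear subspace of $\mathbb R^N$.

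Suppose that $E_k$ is not covered by finitely many hypersurfaces. Choose $\alpha_1,\alpha_2,\ldots\in E_k$ successively, so that $v(\alpha_j)$ lies in no subspace spanned by at most $N-1$ of the earlier vectors $v(\alpha_i)$. This is possible because at each stage it suffices to avoid finitely many hypersurfaces.

Any $N$ of the vectors $v(\alpha_j)$ are then linearly independent, so no hypersurface contains $N$ of the points $\alpha_j$. By Step 2, every $x\in\mathbb R$ belongs to at most $N-1$ of the sets $S_{\alpha_j}$. Consequently
$$\sum_j\nu(S_{\alpha_j})=\int\sum_j\mathbf 1_{S_{\alpha_j}}\,d\nu\le(N-1)\,\nu(\mathbb R)<\infty.$$
This is a contradiction, since each of the infinitely many terms on the left is at least $1/k$.

Together with Step 1, this shows that $E$ lies in countably many hypersurfaces.

### Step 4. Dimension

It remains to recall why a hypersurface $\{p=0\}$ has $\sigma$-finite $(d^2-1)$-dimensional measure. If $p(\alpha)=0$, take a partial derivative of $p$ of lowest order that does not vanish at $\alpha$, and drop one differentiation. This gives a partial derivative $q$ of $p$, possibly $p$ itself, with $q(\alpha)=0$ and $\nabla q(\alpha)\ne0$.

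So $\{p=0\}$ is covered by finitely many sets of the form $\{q=0,\ \nabla q\neq0\}$. By the implicit function theorem, these are smooth submanifolds of dimension $d^2-1$. The theorem follows. $\qquad\blacksquare$

## 4. Remarks

**Rank one.** For $d=1$, a hypersurface has at most one point. Step 2 then says that the sets $S_\alpha$ are pairwise disjoint, which is the classical Aronszajn–Donoghue theorem.

**Sharpness.** Take $\mathcal H=\mathbb C^d$, $A=0$, $B=I$ and $\nu=\sum_j2^{-j}\delta_{x_j}$, where $(x_j)$ enumerates $\mathbb Q$. Then
$$E=\bigcup_j\{\alpha:\det(\alpha-x_jI)=0\}.$$
Each of these hypersurfaces meets every line of direction $I$, so it projects orthogonally onto the whole space of traceless Hermitian matrices. Hence $\dim_HE=d^2-1$. Moreover $E$ is dense, so finitely many hypersurfaces do not suffice.

**Subfamilies.** Let $L\subset\mathbf H(d)$ be an affine subspace whose direction space contains a positive definite matrix $\gamma$. Restrict $D_z$ to $L$ and differentiate in the direction $\gamma$ instead of $I$. The left side of (1) becomes $\operatorname{tr}(\gamma F_\alpha(z))$. For $\operatorname{Im}z>0$ we have $\operatorname{Im}F_\alpha(z)\ge0$, so
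$$\operatorname{Im}\operatorname{tr}\bigl(\gamma F_\alpha(z)\bigr)\ge\lambda_{\min}(\gamma)\operatorname{Im}\operatorname{tr}F_\alpha(z).$$
Steps 2 and 3 therefore apply with polynomials on $L$. Thus $E\cap L$ lies in countably many zero sets of nonzero polynomials on $L$ of degree at most $d$. When $L$ is a line, this recovers the countability theorem of [LT].

## Appendix. Verification of the standard facts

Let $\mathcal H_1=\operatorname{Dom}|A|^{1/2}$, and let $\mathcal H_1\subset\mathcal H\subset\mathcal H_{-1}$ be the usual scale of spaces. Pairings are linear in the first argument. Form boundedness means that $B:\mathbb C^d\to\mathcal H_{-1}$, so that $B^*:\mathcal H_1\to\mathbb C^d$. The operator $A_\alpha$ is the restriction of
$$T_\alpha=A+B\alpha B^*:\mathcal H_1\to\mathcal H_{-1}$$
to those $u$ for which $T_\alpha u\in\mathcal H$. For bounded $B$, this is the ordinary sum on $\operatorname{Dom}A$.

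**Proof of (a).** Let $z\notin\mathbb R$. Since $\langle T_\alpha u,u\rangle$ is real,
$$\operatorname{Im}\langle u,(T_\alpha-z)u\rangle=\operatorname{Im}z\,\|u\|^2,\qquad u\in\mathcal H_1.\tag{2}$$
So $T_\alpha-z$ is injective. By the spectral theorem, $R(z)=(T_0-z)^{-1}:\mathcal H_{-1}\to\mathcal H_1$ exists, and
$$(T_\alpha-z)R(z)B=B\bigl(I+\alpha F(z)\bigr).\tag{3}$$
If $(I+\alpha F(z))c=0$, then (3) and injectivity give $R(z)Bc=0$. Hence $F(z)c=0$, and so $c=0$. Thus $I+\alpha F(z)$ is invertible.

By (3), the map
$$R_\alpha(z)=R(z)-R(z)B\bigl(I+\alpha F(z)\bigr)^{-1}\alpha B^*R(z)$$
is a right inverse of $T_\alpha-z$, and hence its inverse. In particular, the symmetric operator $A_\alpha$ satisfies $\operatorname{Ran}(A_\alpha\pm i)=\mathcal H$. So it is self-adjoint, and $R_\alpha(z)$ is the extension of its resolvent to $\mathcal H_{-1}$ used in the definition of $F_\alpha$. Now (3) gives
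$$R_\alpha(z)B=R(z)B\bigl(I+\alpha F(z)\bigr)^{-1}.\tag{4}$$
Applying $B^*$ proves (a).

**Proof of (b).** Taking $u=R_\alpha(z)Bc$ in (2) gives
$$\operatorname{Im}\langle F_\alpha(z)c,c\rangle=\operatorname{Im}z\,\|R_\alpha(z)Bc\|^2.\tag{5}$$
Put $u_j(z)=R_\alpha(z)Be_j$. By the first resolvent identity,
$$u_j(z)=(A_\alpha-i)(A_\alpha-z)^{-1}u_j(i).\tag{6}$$
Let $P_\alpha$ be the projection-valued spectral measure of $A_\alpha$, and define
$$d\mu_\alpha(s)=(1+s^2)\sum_{j=1}^d\langle P_\alpha(ds)u_j(i),u_j(i)\rangle.$$
The formula in (b) follows from (5), (6) and the spectral theorem.

If $\mu_\alpha(\Delta)=0$, then $P_\alpha(\Delta)$ annihilates every $u_j(i)$, and by (6) every $u_j(z)$. By (4) and cyclicity, these vectors span a dense subspace, so $P_\alpha(\Delta)=0$. The converse is immediate. Thus $\mu_\alpha$ has maximal type.

**Proof of (c).** The integral in (b) is at least $\mu_\alpha((x-y,x+y))/(2y)$. For any locally finite positive singular measure $\sigma$, the differentiation theorem [R, Theorem 7.15] states that $\sigma((x-y,x+y))/(2y)\to\infty$ as $y\downarrow0$ for $\sigma$-almost every $x$. Apply this to the singular part of $\mu_\alpha$.
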